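\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{expl}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\st}{\operatorname{star}}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}

\title{The trickle algorithm without critical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short and self-contained proof is given of the theorem of Bellingeri, Godelle
and Paris that the trickle rewriting system is terminating and confluent and
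presents the trickle group. No restriction is placed on the trickle graph. The
group is shown to act on pilings, in coordinates where a generator changes a
single exponent, and each irreducible piling is recovered by applying the element
it represents to the empty piling. No critical pair is examined. The Tits-style
solution to the word problem is obtained in the same coordinates.

\smallskip\noindent
{\bf AMS Subject Classification\ \ } Primary: 20F10, Secondary: 20F05, 68Q42.

\smallskip\noindent
{\bf Keywords\ \ } Trickle groups, cactus groups, graph products, rewriting
systems, normal forms, word problem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In many familiar groups certain pairs of generators may pass one another, one of
the two being possibly renamed on the way. No renaming takes place in a graph
product of cyclic groups. In a cactus group, an interval is reflected when it
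passes a larger one. Bellingeri, Godelle and Paris \cite{BGP} found a common
framework for these examples, the \emph{trickle groups}, which also accommodates
Thompson's group $F$. This note gives a short proof of the theorem on which their
theory rests.

That theorem \cite[Theorem 2.4]{BGP} provides a terminating and confluent
rewriting system for every trickle group. Its letters, the \emph{strata}, are sets
of powers of pairwise adjacent generators. Its words are called \emph{pilings},
and its rules push a power from one stratum down into the preceding one. Normal
forms, the solution to the word problem and the embedding of standard parabolic
subgroups all derive from it. For graph products such normal forms were already
known \cite{Wyk,HM,CGW}, and for commutation monoids they go back to Cartier and
Foata \cite{CF}.

The original proof relies on Newman's lemma \cite{New}. Three families of critical
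pairs are resolved case by case \cite[Lemmas 4.6--4.12]{BGP}, and the monoid
defined by the rules is then identified with the group
\cite[Lemmas 4.13--4.15]{BGP}. Genevois, who had obtained normal forms in cactus
groups by checking local confluence \cite{Gen22}, later placed trickle groups in
the larger class of quandle products \cite{Gen25}. He solved the word problem for
these relative to their factors, and went on to show that they have quasi-median
Cayley graphs. The work closest to ours is that of Gobet \cite{Gob}, who avoids
rewriting when the trickle graph is complete. In that case the group acts on the
graph, and he twists this action into a monomial representation from which the
normal form can be read. He notes that this representation has no obvious
extension to other graphs.

Our argument is best explained first for a graph product. A piling is then a table
of exponents, with a row for each stratum and a column for each vertex. Let a
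generator $x$ fall through the rows until the next one involves a vertex outside
the star of $x$, and add $1$ to the entry it has reached. The row where $x$ stops
does not depend on the columns of $x$ and of its neighbours. So the defining
relations hold, and the group acts on tables. An irreducible piling is rebuilt by
dropping its own letters on the empty table, hence it is determined by the element
it represents. Since the action is defined on \emph{all} pilings, one never has to
check that it preserves irreducibility.

In a general trickle group a falling generator renames the letters it passes and
is renamed by them. We remove the renaming by a change of coordinates. Extended by
the identity, the automorphisms of the stars define an action of the group on the
\emph{set} of vertices, and we label the edge from $g$ to $gx$ in the Cayley graph
by the vertex $g(x)$. The defining relations become ordinary commutations of
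labels. The action need not preserve adjacency, so whether two labels commute
depends on the position in the Cayley graph. But adjacency within the star of a
label does not change as one moves along that label (Lemma \ref{lem3_2}), and this
is all that the argument for graph products requires.

Several ingredients are borrowed. Proving uniqueness of normal forms by means of an
action is van der Waerden's trick \cite{vdW}, and dropping letters on a pile comes
from Viennot's heaps of pieces \cite{Vie}. The labels are analogous to the
$1$-cocycles used for solutions of the Yang--Baxter equation \cite{ESS} and for
cactus groups \cite{Mos,BCL}. For complete graphs, the action on the vertices and
the substance of Lemma \ref{lem3_3} are in \cite{Gob}. Our paths are modelled on
the cube paths of Niblo and Reeves \cite{NR}, and commutation depending on a state
is familiar from concurrency theory \cite{Dro}. What we add is the action on
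pilings for an arbitrary trickle graph. No result from any of the papers cited is
used in the proofs.

Section \ref{sec2} contains the definitions and the statements. In Section
\ref{sec3} we translate pilings into labelled paths, and in Section \ref{sec4} we
construct the action and prove the main theorem. Section \ref{sec5}, which is not
needed for that proof, recovers the Tits-style algorithm of \cite{BGP}.

\section{Definitions and statements}\label{sec2}

\subsection{Definitions and first examples}\label{subsec2_1}

Let $\Gamma$ be a simplicial graph, finite or not, with vertex set $V$ and edge
set $E$. We write $\st(x)$ for the full subgraph spanned by a vertex $x$ and its
neighbours. A \emph{clique} is a subset of $V$ in which any two distinct vertices
are adjacent. The definitions in this section are those of
\cite[Section 2]{BGP}.

\begin{defin}
Suppose given a partial order $\le$ on $V$, a map
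$\mu:V\to\N_{\ge2}\cup\{\infty\}$, and an automorphism $\varphi_x$ of the graph
$\st(x)$ for each $x\in V$. These data form a \emph{trickle graph} when the
following hold.
\begin{itemize}
\item[(a)] If $x<y$, then $x$ and $y$ are adjacent.
\item[(b)] If $x$ and $y$ are adjacent and incomparable, and $z\le y$, then $x$
and $z$ are adjacent and incomparable.
\item[(c)] For $y,z\in\st(x)$, the conditions $z\le y$ and
$\varphi_x(z)\le\varphi_x(y)$ are equivalent.
\item[(d)] Every vertex $y$ moved by $\varphi_x$ satisfies $y<x$.
\item[(e)] $\varphi_x^{\mu(x)}=\id$ whenever $\mu(x)$ is finite.
\item[(f)] $\mu(\varphi_x(y))=\mu(y)$ for $y\in\st(x)$.
\item[(g)] $\varphi_x\varphi_y(z)=\varphi_{\varphi_x(y)}\varphi_x(z)$ whenever
$z<y<x$.
\end{itemize}
The \emph{trickle group} $\Tr(\Gamma)$ has generating set $V$ and relations
\[
x^{\mu(x)}=1\quad(\mu(x)\neq\infty),\qquad
\varphi_x(y)\,x=\varphi_y(x)\,y\quad(\{x,y\}\in E).
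\]
\end{defin}

From now on a trickle graph is fixed and $G=\Tr(\Gamma)$. We extend each
$\varphi_x$ to a permutation of $V$ by the identity outside $\st(x)$. Conditions
(d), (e) and (f) remain true for these extensions.

\begin{expl}
The trivial order gives the graph products of cyclic groups. For the cactus group
$J_n$, the vertices $x_{pq}$ are the intervals $[p,q]$ with $1\le p<q\le n$,
ordered by inclusion and adjacent when nested or disjoint. Here $\mu=2$, and
$\varphi_{x_{pq}}$ reflects the subintervals of $[p,q]$. In $J_4$ the permutation
$\varphi_{x_{13}}$ sends the edge $\{x_{12},x_{34}\}$ to $\{x_{23},x_{34}\}$,
which is not an edge. So the extensions need not be automorphisms of $\Gamma$.
\end{expl}

\subsection{The trickle algorithm -- Results of Sections \ref{sec3} and \ref{sec4}}
\label{subsec2_2}

It is convenient to write strata additively. Put $\Z_\mu=\Z/\mu\Z$ for finite
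$\mu$, put $\Z_\infty=\Z$, and let
\[
A=\bigoplus_{x\in V}\Z_{\mu(x)}\,e_x\,.
\]
A \emph{syllable} is a symbol $x^a$ with $x\in V$ and $0\neq a\in\Z_{\mu(x)}$. The
syllables of an element $\sum a_xe_x$ of $A$ are the $x^{a_x}$ with $a_x\ne0$, and
its \emph{support} is the set of the corresponding vertices. A permutation
$\varphi$ of $V$ that preserves $\mu$ acts on $A$ by $ae_x\mapsto ae_{\varphi(x)}$.

A \emph{stratum} is an element of $A$ whose support is a clique. It is identified
with its set of syllables, so that $0$ is the empty stratum $\emptyset$. The set of
strata is $\Omega$, and a \emph{piling} is an element of the free monoid
$\Omega^*$, whose identity is $\epsilon$.

Enumerate the syllables $x_1^{a_1},\dots,x_r^{a_r}$ of a stratum $U$ in such a way
that $x_i>x_j$ implies $i<j$. By (d),
\begin{equation}\label{eq2_1}
\varphi_{x_j}(x_i)=x_i\quad\text{for } i\le j\,.
\end{equation}
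Define
\begin{gather*}
\omega(U)=x_1^{a_1}\cdots x_r^{a_r}\in G\,,\qquad
L(U,x_i^{a_i})=U-a_ie_{x_i}\,,\\
\gamma(U,x_i^{a_i})=
\bigl(\varphi_{x_1}^{a_1}\cdots\varphi_{x_{i-1}}^{a_{i-1}}(x_i)\bigr)^{a_i}\,.
\end{gather*}
(By \eqref{eq2_1}, the successive images of $x_i$ remain adjacent to
the vertices $x_j$ whose maps are still to be applied, so extending the
$\varphi_x$ has no effect on this formula.) We shall see in Lemma \ref{lem3_3} that $\omega$ and $\gamma$ are
independent of the enumeration. A syllable $y^b$ \emph{can be added} to $U$ if
$\supp U\cup\{y\}$ is a clique, and then
\[
R(U,y^b)=\varphi_y^{-b}(U)+be_y
\]
is a stratum. This formula covers the three cases distinguished in \cite{BGP},
where $y$ enters the support, stays in it, or leaves it.

\begin{defin}
The rewriting system $\RR$ on $\Omega^*$ consists of the rule
$(\emptyset)\to\epsilon$ and of the \emph{T-transformations}
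\[
(U,W)\to\bigl(R(U,y^a),\,L(W,x^a)\bigr)\,,
\]
where $U,W\in\Omega$, $x^a$ is a syllable of $W$, and $y^a=\gamma(W,x^a)$ can be
added to $U$.
\end{defin}

Rules are applied to consecutive entries of a piling, and a piling to which none
applies is \emph{irreducible}. We write $w\to^*w'$ if finitely many applications
lead from $w$ to $w'$. \emph{Terminating} means that there is no infinite sequence
of applications. \emph{Confluent} means that whenever $w\to^*w_1$ and $w\to^*w_2$,
some $w'$ satisfies $w_1\to^*w'$ and $w_2\to^*w'$. A piling $w=(U_1,\dots,U_n)$
\emph{represents} the element $\overline w=\omega(U_1)\cdots\omega(U_n)$ of $G$.
Here is the main theorem.

\begin{thm}[Bellingeri--Godelle--Paris {\cite[Theorem 2.4]{BGP}}]\label{thm2_1}
For every trickle graph $\Gamma$, the system $\RR$ is terminating and confluent,
and $w\mapsto\overline w$ induces an isomorphism from the monoid presented by
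$(\Omega,\RR)$ onto $\Tr(\Gamma)$.
\end{thm}

\begin{corl}\label{corl2_2}
Each element of $\Tr(\Gamma)$ is represented by exactly one irreducible piling. If
$V$ is finite, then the word problem in $\Tr(\Gamma)$ is solvable.
\end{corl}

\begin{proof}
The first assertion is established in the course of proving Theorem \ref{thm2_1}.
For the second, turn the letters of a word into strata and apply rules for as long
as possible. The word represents $1$ exactly when the result is $\epsilon$.
\end{proof}

\subsection{The Tits-style algorithm -- Results of Section \ref{sec5}}
\label{subsec2_3}

A \emph{syllabic word} is a finite sequence of syllables. It is \emph{reduced} if
no shorter one represents the same element of $G$. A \emph{move of type I} replaces
consecutive syllables $(x^a,x^b)$ by $(x^{a+b})$, or deletes them if $a+b=0$. A
\emph{move of type II} replaces $(x^a,y^b)$, where $\{x,y\}\in E$, by
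$(\varphi_x^a(y)^b,\varphi_y^{-b}(x)^a)$. The next statement is the analogue of
theorems of Tits \cite{Tit} and Green \cite{Gre}.

\begin{thm}[Bellingeri--Godelle--Paris {\cite[Theorem 2.8]{BGP}}]\label{thm2_3}
A syllabic word is reduced if and only if no sequence of moves shortens it. Two
reduced words representing the same element are connected by moves of type II.
\end{thm}

\section{Labels and paths}\label{sec3}

\begin{lem}\label{lem3_1}
\begin{itemize}
\item[(1)] The assignment $x\mapsto\varphi_x$ extends to a left action of $G$ on
the set $V$, which preserves $\mu$.
\item[(2)] The relations attached to the edges in the presentation of $G$ can be
written as
\begin{equation}\label{eq3_1}
x\,\varphi_x^{-1}(y)=y\,\varphi_y^{-1}(x)\qquad(\{x,y\}\in E)\,.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Write an edge as $\{x,y\}$ with $x\not<y$. Then $\varphi_y(x)=x$, so its relation
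reads
\begin{equation}\label{eq3_2}
xy=\varphi_x(y)\,x\,.
\end{equation}

(1) By (d), $\varphi_y$ is the identity outside $D_y=\{z\in V\mid z<y\}$. If $x$
and $y$ are incomparable, then $\varphi_x(y)=y$, and $\varphi_x$ commutes with
$\varphi_y$ because $D_x\cap D_y=\emptyset$ by (b). If $y<x$, put
$y'=\varphi_x(y)$. By (a) and (c) we have $\varphi_x(D_y)=D_{y'}$. Thus
$\varphi_x\varphi_y\varphi_x^{-1}$ and $\varphi_{y'}$ are both the identity outside
$D_{y'}$, and they agree on $D_{y'}$ by (g). In both cases \eqref{eq3_2} is
respected. Conditions (e) and (f) give the rest.

(2) For $x\not<y$, relation \eqref{eq3_1} reads $x\,\varphi_x^{-1}(y)=yx$, which is
\eqref{eq3_2} with $\varphi_x^{-1}(y)$ in place of $y$. By (c), $\varphi_x$ permutes
the neighbours $y$ of $x$ such that $x\not<y$. So the two families of relations are
the same.
\end{proof}

Part (2) is the dual presentation of \cite{BGP}. We write $g(u)$ and $g(\alpha)$
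for the action of $g\in G$ on $u\in V$ and on $\alpha\in A$.

Label the edge from $g$ to $gx$ in the Cayley graph of $G$ by $g(x)$. Following the
label $u\in V$ defines a map $\tau_u:G\to G$, namely $\tau_u(g)=gx$ where
$x=g^{-1}(u)$. Since $\varphi_x$ fixes $x$, we have $(gx^a)^{-1}(u)=x$ for all
$a\in\Z$. Hence $\tau_u$ is a permutation of $G$, and
\begin{equation}\label{eq3_3}
\tau_u^a(g)=gx^a\qquad(x=g^{-1}(u),\ a\in\Z)\,.
\end{equation}
As $\mu(x)=\mu(u)$, this depends only on the class of $a$ in $\Z_{\mu(u)}$.

\begin{defin}
A set $K\subseteq V$ is a \emph{clique at} $g\in G$ if $g^{-1}(K)$ is a clique. We
denote by $G_K$ the set of elements of $G$ at which $K$ is a clique.
\end{defin}

\begin{lem}\label{lem3_2}
The permutations $\tau_u$, $u\in K$, map $G_K$ onto itself and commute on $G_K$.
\end{lem}

\begin{proof}
Let $g\in G_K$, $u\in K$ and $x=g^{-1}(u)$. The clique $g^{-1}(K)$ contains $x$, so
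it lies in $\st(x)$, of which $\varphi_x$ is an automorphism. Therefore
$(gx^a)^{-1}(K)=\varphi_x^{-a}(g^{-1}(K))$ is a clique, that is,
$\tau_u^a(g)\in G_K$ for all $a\in\Z$. If $v\in K\setminus\{u\}$, then
$y=g^{-1}(v)$ is adjacent to $x$, and \eqref{eq3_1} gives
\[
\tau_v\tau_u(g)=g\,x\,\varphi_x^{-1}(y)=g\,y\,\varphi_y^{-1}(x)=\tau_u\tau_v(g)\,.
\qedhere
\]
\end{proof}

\begin{defin}
If the support of $\alpha=\sum a_ue_u\in A$ is a clique at $g$, we set
$g*\alpha=\bigl(\prod_u\tau_u^{a_u}\bigr)(g)$, the order of the factors being
irrelevant by Lemma \ref{lem3_2}. With $h=g*\alpha$, we then call
$g\step{\alpha}h$ a \emph{step}, with \emph{label} $\alpha$.
\end{defin}

Note that $g*ae_u=\tau_u^a(g)$ is always defined. We shall use Lemma \ref{lem3_2}
in the following two forms.
\begin{itemize}
\item[(S1)] If $g\step{\alpha}h$ is a step and $K\supseteq\supp\alpha$, then $K$ is
a clique at $g$ if and only if it is a clique at $h$.
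\item[(S2)] If $\supp\alpha\cup\supp\beta$ is a clique at $g$, then
$(g*\alpha)*\beta=g*(\alpha+\beta)=(g*\beta)*\alpha$.
\end{itemize}

\begin{lem}\label{lem3_3}
For a stratum $U$, the element $\omega(U)$ is independent of the enumeration, and
$\gamma(U,x^a)=\bigl(\omega(U)(x)\bigr)^a$ for each syllable $x^a$ of $U$. Moreover,
$g\step{\alpha}h$ is a step if and only if $U=h^{-1}(\alpha)$ is a stratum and
$h=g\,\omega(U)$.
\end{lem}

\begin{proof}
Enumerate a stratum $U$ as in Subsection \ref{subsec2_2}, take $h\in G$, and put
$\alpha=h(U)$ and $h_i=h\,x_r^{-a_r}\cdots x_{i+1}^{-a_{i+1}}$ for $0\le i\le r$. By
\eqref{eq2_1} we have $h_i(x_i)=h(x_i)$, so $h_{i-1}=\tau_{h(x_i)}^{-a_i}(h_i)$ by
\eqref{eq3_3}. Since $\supp\alpha$ is a clique at $h$, this shows that
\[
h\,\omega(U)^{-1}=h*(-\alpha)\,.
\]
The right-hand side does not involve the enumeration, so neither does $\omega(U)$.
The formula for $\gamma$ follows from \eqref{eq2_1}. Finally, by (S1) and (S2),
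$g\step{\alpha}h$ is a step if and only if $\supp\alpha$ is a clique at $h$ and
$g=h*(-\alpha)$, which gives the last assertion.
\end{proof}

A \emph{path} is a sequence of steps
$1=g_0\step{\alpha_1}g_1\step{\alpha_2}\cdots\step{\alpha_n}g_n$. It is determined
by its labels. By Lemma \ref{lem3_3}, the formulas
\[
g_i=\omega(U_1)\cdots\omega(U_i)\,,\qquad\alpha_i=g_i(U_i)
\]
define a bijection between pilings $w=(U_1,\dots,U_n)$ and paths, and the path of
$w$ ends at $\overline w$.

\begin{defin}
A vertex $u\in V$ \emph{crosses} the step $g\step{\alpha}h$ if
$\supp\alpha\cup\{u\}$ is a clique at $g$ or, equivalently by (S1), at $h$.
\end{defin}

In terms of labels, a T-transformation moves a syllable without renaming anything.

\begin{lem}\label{lem3_4}
Let $g\step{\alpha}m\step{\beta}h$ be the steps corresponding to consecutive strata
$U,W$ of a piling. Let $x^a$ be a syllable of $W$, and let $u^a$, with $u=h(x)$, be
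the corresponding syllable of $\beta$. Then $\gamma(W,x^a)$ can be added to $U$ if
and only if $u$ crosses the first step. In that case the T-transformation replaces
the two steps by
\[
g\step{\alpha+ae_u}m'\step{\beta-ae_u}h\,,\qquad m'=m*ae_u\,.
\]
In particular, it does not change the element represented by the piling.
\end{lem}

\begin{proof}
By Lemma \ref{lem3_3}, $U=m^{-1}(\alpha)$ and $\gamma(W,x^a)=y^a$ with
$y=\omega(W)(x)=m^{-1}(u)$. This gives the first assertion. If $u$ crosses the first
step, then the two displayed arrows are steps by (S1) and (S2). Since $m'=my^a$,
their strata are
\[
{m'}^{-1}(\alpha+ae_u)=\varphi_y^{-a}(U+ae_y)=R(U,y^a)
\]
and $h^{-1}(\beta-ae_u)=W-ae_x=L(W,x^a)$.
\end{proof}

\section{The trickle algorithm}\label{sec4}

In this section we prolong every path by infinitely many steps with label $0$, and
we denote by $\PP$ the set of the resulting infinite paths. A piling without empty
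strata is determined by its image in $\PP$. For $p\in\PP$ we write $\alpha_i$ for
the labels, $g_i$ for the successive elements of $G$, and $\overline p$ for the
eventual value of $g_i$. The path all of whose labels are $0$ is denoted by $o$.

\begin{defin}
The \emph{level} $\ell_p(u)$ of $u\in V$ in $p\in\PP$ is the least $k\ge1$ such that
$u$ crosses the $i$-th step of $p$ for all $i\ge k$. It exists because every vertex
crosses every step with label $0$.
\end{defin}

\begin{lem}\label{lem4_1}
Let $p\in\PP$, $u\in V$, $a\in\Z_{\mu(u)}$ and $k=\ell_p(u)$.
\begin{itemize}
\item[(1)] Adding $ae_u$ to $\alpha_k$, and keeping the other labels, gives a path
$p'\in\PP$, which we denote by $p*ae_u$. It ends at $\overline p*ae_u$.
\item[(2)] If $\{u,v\}$ is a clique at $\overline p$, where $v=u$ is allowed, then
$\ell_{p'}(v)=\ell_p(v)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) For $i\ge k$ put $K_i=\supp\alpha_i\cup\{u\}$, a clique at $g_{i-1}$ and at
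$g_i$, and put $g_i'=g_i*ae_u$. By (S1) and (S2),
\[
g_{k-1}\step{\alpha_k+ae_u}g_k'\qquad\text{and}\qquad
g_{i-1}'\step{\alpha_i}g_i'\quad(i>k)
\]
are steps. Together with the first $k-1$ steps of $p$ they form $p'$.

(2) Fix $i\ge1$ such that $v$ crosses all steps of $p$ after the $i$-th. It suffices
to show that $v$ crosses the $i$-th step of $p$ if and only if it crosses that of
$p'$. For $i<k$ these steps are equal, so let $i\ge k$.

The set $\{u,v\}$ is a clique at $g_j$ for large $j$. If it is one at $g_j$ with
$j>i$, then so is $\supp\alpha_j\cup\{u,v\}$, because both $u$ and $v$ cross the
$j$-th step. By (S1), $\{u,v\}$ is then a clique at $g_{j-1}$. By descending
induction it is a clique at $g_i$.

Thus $K_i$ and $\{u,v\}$ are cliques at $g_i$ and, by (S1) for the step
$g_i\step{ae_u}g_i'$, also at $g_i'$. In both paths, $K_i$ is the support of the
$i$-th label together with $u$. Hence $v$ crosses the $i$-th step of $p$ if and only
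if $K_i\cup\{v\}$ is a clique at $g_i$, and it crosses that of $p'$ if and only if
$K_i\cup\{v\}$ is a clique at $g_i'$. These conditions are equivalent, again by
(S1).
\end{proof}

\begin{prop}\label{prop4_2}
There is a right action of $G$ on $\PP$ such that
\[
p\cdot x^a=p*ae_u\,,\qquad u=\overline p(x)\,,
\]
for all $p\in\PP$, $x\in V$ and $a\in\Z_{\mu(x)}$.
\end{prop}

\begin{proof}
Take the formula as a definition, and put $g=\overline p$. The path $p\cdot x^a$
ends at $gx^a$, which again sends $x$ to $u$, and the level of $u$ in it is
$\ell_p(u)$ by Lemma \ref{lem4_1}\,(2). So $(p\cdot x^a)\cdot x^b=p\cdot x^{a+b}$,
and each $x\in V$ defines an action of $\Z_{\mu(x)}$ on $\PP$.

It remains to check \eqref{eq3_1}. Let $\{x,y\}\in E$, $u=g(x)$ and $v=g(y)$, so
that $\{u,v\}$ is a clique at $g$. As $gx$ sends $\varphi_x^{-1}(y)$ to $v$, we have
\[
(p\cdot x)\cdot\varphi_x^{-1}(y)=(p*e_u)*e_v\,.
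\]
By Lemma \ref{lem4_1}\,(2), this path is obtained from $p$ by adding $e_u$ to the
label of index $\ell_p(u)$ and $e_v$ to the label of index $\ell_p(v)$. This
description is symmetric in $x$ and $y$.
\end{proof}

Call $p\in\PP$ \emph{irreducible} if, for all $i\ge2$, no vertex of $\supp\alpha_i$
crosses the $(i-1)$-th step. By Lemma \ref{lem3_4}, the path of an irreducible
piling is irreducible.

\begin{prop}\label{prop4_3}
If $p\in\PP$ is irreducible, then $p=o\cdot\overline p$.
\end{prop}

\begin{proof}
We use induction on $\sum_i|\supp\alpha_i|$, the case $p=o$ being clear. Let $u^a$
be a syllable of the last non-zero label $\alpha_n$. Replacing $\alpha_n$ by
$\alpha_n-ae_u$ gives an irreducible path $q$ with the same first $n-1$ steps, and
$q=o\cdot\overline q$ by induction. The vertex $u$ crosses the $n$-th step of $q$,
since $\supp\alpha_n$ is a clique at $g_{n-1}$, and it crosses all later steps. If
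$n\ge2$, it does not cross the $(n-1)$-th, since $p$ is irreducible. Hence
$\ell_q(u)=n$ and $p=q*ae_u$. With $x=\overline q^{\,-1}(u)$, this says that
$p=q\cdot x^a=o\cdot(\overline q\,x^a)$, and $\overline p=\overline q\,x^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2_1}]
As in \cite{BGP}, give a piling $(U_1,\dots,U_n)$ the weight
$n+\sum_i i\,|\supp U_i|$. Deleting an empty stratum lowers the weight. So does a
T-transformation, which removes a syllable from some $U_{i+1}$ and enlarges the
support of $U_i$ by at most one. Hence $\RR$ is terminating, and every piling can be
rewritten to an irreducible one.

The rules preserve $\overline w$, by Lemma \ref{lem3_4} and because
$\omega(\emptyset)=1$. An irreducible piling $w$ has no empty stratum, and its path
is $o\cdot\overline w$ by Proposition \ref{prop4_3}, so $w$ is determined by
$\overline w$. Consequently, any two pilings that represent the same element can be
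rewritten to the same irreducible piling. This proves that $\RR$ is confluent, and
that the homomorphism from the monoid presented by $(\Omega,\RR)$ to $G$ is
injective. It is surjective because $x^{\pm1}=\omega(\pm e_x)$ for all $x\in V$.
\end{proof}

\begin{rem}
The proof shows that $o\cdot g$ is the path of the irreducible piling of $g$, for
every $g\in G$. So the normal form of $gx^a$ differs from that of $g$ in a single
coefficient of a single label.
\end{rem}

\begin{expl}
In $J_4$, write $e_{pq}$ for $e_{x_{pq}}$. The irreducible piling
$(\{x_{13},x_{12}\},\{x_{34}\})$ represents $g=x_{13}x_{12}x_{34}$ and has labels
$(e_{13}+e_{23},\,e_{34})$. To multiply by $x_{12}$ we drop the vertex
$g(x_{12})=x_{23}$. Although $x_{23}$ and $x_{34}$ are not adjacent, they form a
clique at $g$. So $x_{23}$ crosses the second step, and it also crosses the first.
The labels become $(e_{13},e_{34})$, in agreement with $gx_{12}=x_{13}x_{34}$.
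\end{expl}

\section{The Tits-style algorithm}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm2_3}]
View a syllabic word as a piling whose strata have one syllable each, and hence as a
finite path. Consecutive syllables $x^a,y^b$ give steps
$g\step{ae_u}m\step{be_v}h$ with $u=m(x)$ and $v=m(y)$. A move of type I applies
when $u=v$, and it adds the two labels, discarding the step if the sum is $0$. A
move of type II applies when $u\ne v$ and $\{u,v\}$ is a clique at $m$. In that
case, by (S1) and (S2), exchanging the two labels gives two steps from $g$ to $h$.
Their syllables are carried by $g^{-1}(v)=\varphi_x^a(y)$ and
$h^{-1}(u)=\varphi_y^{-b}(x)$, so this exchange is the move of type II. In
particular such moves are reversible, and all moves preserve the element
represented.

A \emph{refinement} of a piling is a syllabic word obtained by splitting each step
of its path into steps labelled by the syllables of its label, in any order. By
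(S1), any two refinements of a piling are connected by moves of type II. Deleting an
empty stratum does not affect refinements. For a T-transformation as in Lemma
\ref{lem3_4}, choose a refinement in which $u^a$ comes first among the syllables of
$\beta$, and the syllable of $\alpha$ at $u$, if there is one, comes last among
those of $\alpha$. This word is a refinement of the transformed piling if
$u\notin\supp\alpha$, and otherwise it becomes one after a move of type I.

For $g\in G$, fix a refinement $w_g$ of the irreducible piling of $g$. By the above
and Theorem \ref{thm2_1}, every syllabic word $w$ representing $g$ can be taken to
$w_g$ by moves. No move increases the length, so $w_g$ is reduced. If no sequence of
moves shortens $w$, in particular if $w$ is reduced, then all the moves from $w$ to
$w_g$ are of type II, and $w$ has the same length as $w_g$. Both assertions follow.
\end{proof}

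\end{document}
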